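# On the Complexity of the Capacity Region of Degraded Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of the capacity region of the discrete memoryless degraded broadcast channel. Although the region has a single-letter formula, deciding whether a rate vector is achievable is PSPACE-complete when the number $K$ of receivers is part of the input, even if an error inverse polynomial in $K$ is allowed. For every fixed $K\ge2$ the problem is NP-complete, and it stays NP-hard when the allowed error is any constant number of bits per receiver. For every fixed input alphabet it can be solved in time polynomial in the size of the instance and the inverse of the error. The same construction shows, with no complexity assumption, that the auxiliary random variables may need alphabets exponential in $K$, and that for fixed $K$ the order $|\mathcal X|^{K-1}$ given by Carathéodory's theorem cannot be reduced. We also show that the Heegard–Berger rate-distortion function with degraded side information is PSPACE-hard to approximate.

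## 1 Introduction

The broadcast channel was introduced by Cover [1], who proposed superposition coding for sending separate messages to several receivers. Bergmans [2] and Gallager [3] proved that this scheme is optimal when the receivers can be ordered so that each sees a degraded version of the output of the next. The resulting single-letter formula holds for any number of receivers [4], and the degraded broadcast channel has since been regarded as a solved problem.

For a single receiver, the capacity formula is a convex program, and the algorithm of Arimoto [5] and Blahut [6] evaluates it efficiently. Whether the same can be done for the degraded broadcast channel has remained open. Calvo, Palomar, Fonollosa and Vidal [7] wrote the two-receiver problem as a nonconvex difference-of-convex program. Iterative algorithms were proposed by Yasui and Matsushima [8] and by Dou et al. [9], but they are not guaranteed to reach the global optimum in polynomial time on every channel. With many receivers there is a further obstacle, because the standard bounds on the auxiliary alphabets grow exponentially with the number of receivers. To our knowledge, neither obstacle had been shown to be inherent.

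Hardness results are available for neighboring problems. Leditzky, Alhejji, Levin and Smith [10] proved that the capacity region of the two-sender multiple access channel is NP-hard to approximate within an error inverse cubic in the alphabet size. Bruno and Vaccaro [11] recently proved NP-hardness of the information bottleneck and the privacy funnel, again for inverse polynomial errors. Their problems have one auxiliary variable and a prescribed input distribution. Fawzi and Fermé [12] studied the hardness of finding a good code for a single use of a broadcast channel, which is a different question from that of capacity. For degradable quantum channels, Bhattacharyya, Mehta and Zhao [13] showed that estimating the quantum capacity is QMA-hard.

In this work we classify the degraded broadcast channel. With an unrestricted number of receivers, approximating its capacity region is PSPACE-complete. Thus evaluating a single-letter formula can be harder than every problem in NP, unless NP = PSPACE. With a fixed number of receivers the problem is NP-complete, and the hardness persists for errors of any constant number of bits. With a fixed input alphabet it is tractable. We also prove that the exponential growth of the auxiliary alphabets is necessary, and we carry the PSPACE-hardness over to the source coding problem of Heegard and Berger [14].

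The proofs regard the auxiliary variables, from the weakest receiver to the strongest, as successive moves in a game. The total rate telescopes along the degraded chain into a constant minus one nonnegative term per receiver. These terms penalize information that is revealed too early, while the partial rate sums penalize information that is revealed too late. Together they enforce the order of play of an interactive proof. The telescoping identity is the channel counterpart of one used by Steinberg and Merhav [15] for two stages, and by Tian and Diggavi [16] for any number of stages, to characterize successive refinability with degraded side information. Using question–answer pairs as channel inputs follows [10].

Section 2 states the problem and the results that we quote. Section 3 gives the main theorem and the matching algorithms, and Section 4 gives the construction behind all the lower bounds. Two receivers are treated in Section 5, the auxiliary alphabets in Section 6, and source coding in Section 7. Section 8 concludes, and the longer proofs are collected in the appendices.

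## 2 Notation and Problem Statement

All random variables take finitely many values, and logarithms are binary. We write $[n]=\{1,\dots,n\}$ and $U^k=(U_1,\dots,U_k)$, with $U^0$ a constant. The total variation distance between the laws of $Z$ and $Z'$ is $\mathrm{TV}(Z;Z')$, and $Z\approx_\delta Z'$ means that it is at most $\delta$. A bar, as in $\bar V$, denotes a random variable that is uniform on the alphabet of $V$ and independent of everything else.

**Definition 1.** A *$K$-receiver degraded broadcast channel* has an input alphabet $\mathcal X$ of size $m$ and outputs satisfying $X\leftrightarrow Y_K\leftrightarrow Y_{K-1}\leftrightarrow\cdots\leftrightarrow Y_1$. It is specified by the rational matrices $P_{Y_K|X}$ and $P_{Y_k|Y_{k+1}}$, $k<K$. Its capacity region for independent private messages is denoted by $\mathcal C$.

A *strategy* is a joint law of $(U_1,\dots,U_{K-1},X)$, with the outputs generated from $X$ by the channel. Put $U_K=X$. The theorem of Bergmans and Gallager ([2], [3]; see [4, Ch. 5]) states that $\mathcal C$ consists of the nonnegative vectors $R$ for which some strategy gives

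$$
R_k\le r_k:=I(U_k;Y_k|U^{k-1}),\qquad 1\le k\le K. \tag{1}
$$

The theorem is usually stated in *Markov form*, with $U_1\leftrightarrow\cdots\leftrightarrow U_{K-1}\leftrightarrow X$ and $r_k=I(U_k;Y_k|U_{k-1})$. Replacing $U_k$ by $U^k$ converts (1) to this form. For nonnegative weights $\lambda$, the *weighted sum capacity* is $C_\lambda=\max_{R\in\mathcal C}\lambda\cdot R$.

**Definition 2.** An instance of the *membership problem* consists of a channel, a rational vector $R\ge0$ and a rational error $\epsilon>0$. It is *positive* if $R\in\mathcal C$, and *negative* if $(R-\epsilon\mathbf 1)^+\notin\mathcal C$. An algorithm must accept positive instances and reject negative ones, and may do either on the others.

We need two results from complexity theory. For a Boolean formula $\varphi(x_1,y_1,\dots,x_n,y_n)$, let

$$
\omega(\varphi)=\max_{x_1}\mathbb E_{y_1}\cdots\max_{x_n}\mathbb E_{y_n}\ \varphi(x_1,y_1,\dots,x_n,y_n), \tag{2}
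$$

where each $y_i$ is a fair bit.

**Fact 1** ([17], [18]). For a conjunction $\varphi$ of clauses with at most three literals each, it is PSPACE-hard to distinguish $\omega(\varphi)=1$ from $\omega(\varphi)\le1/2$.

This is IP = PSPACE, with public coins and perfect completeness. The transcript is written one bit at a time, unused variables are inserted so that the $x$'s and $y$'s alternate, and the gate values of the verifier's final test are appended as further $x$'s. See also [19].

**Fact 2** ([20]). There is a constant $\gamma_0>0$ with the following property. Among CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a fraction $\gamma_0$ of the clauses.

## 3 The Complexity of the Capacity Region with Many Receivers

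Our main result is the following.

**Theorem 1.** *The membership problem is PSPACE-complete. It is PSPACE-hard already for $\epsilon=10^{-4}K^{-9}$, on channels with $m\le11K^3$ in which each $Y_k$, $k<K$, is a function of $Y_{k+1}$. On the same channels, it is PSPACE-hard to approximate $C_\lambda$ within $10^{-4}K^{-9}$ for given weights $\lambda\in[1,2]^K$.*

The hardness is proved in Section 4. The upper bounds are collected in the next theorem, which is proved in Appendix C.

**Theorem 2.** *Let $\ell$ be the bit length of an instance.*

1. *Every point of $\mathcal C$ is attained in (1) with $|\mathcal U_k|\le m+K$ for all $k<K$, and hence in Markov form with $|\mathcal U_k|\le(m+K)^k$.*
2. *The membership problem has a nondeterministic algorithm using space $\mathrm{poly}(\ell)$ and time $(m+K)^K\mathrm{poly}(\ell)$. It is therefore in PSPACE, and in NP for every fixed $K$.*
3. *For every fixed $m$, it has a deterministic algorithm running in time $\mathrm{poly}(\ell,1/\epsilon)$.*

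**Remark 1.** Theorem 1 concerns the region itself and does not depend on the formula used to describe it. Unless NP = PSPACE, no other characterization can provide certificates of approximate achievability that have polynomial size and can be checked in polynomial time.

**Remark 2.** The error in Theorem 1 cannot be raised to a constant, unless PSPACE is contained in nondeterministic quasi-polynomial time. Indeed, every $R\in\mathcal C$ has $\sum_kR_k\le\log m$. We may therefore reject if more than $\epsilon^{-1}\log m$ receivers have $R_k>\epsilon$. Otherwise we delete all receivers with $R_k\le\epsilon$, which preserves positive and negative instances, and apply part 2 of Theorem 2.

## 4 Layered Constraint Systems and Their Channels

### 4.1 The construction

**Definition 3.** A *layered system* has $N$ variables with values in a set $\mathcal B$ of size $L\ge2$, a map $\tau:[N]\to[T]$ that assigns a layer to each variable, and $M$ constraints. Constraint $j$ has a scope $S_j\subseteq[N]$ of size $q$ and a nonempty set $\mathcal A_j\subseteq\mathcal B^{S_j}$ of allowed assignments. Every variable belongs to the same number of scopes.

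Given random variables $U_1,\dots,U_T$, a random assignment $\sigma\in\mathcal B^N$ is *adapted* if each $\sigma_v$ is a function of $U^{\tau(v)}$. Let $\bar B$ be uniform on $\mathcal B$, and define

$$
\begin{aligned}
\mathrm{viol}&=\frac1M\sum_{j}P(\sigma_{S_j}\notin\mathcal A_j),\qquad \mathrm{bias}=\frac1N\sum_v\beta_v,\\
\beta_v&=\mathrm{TV}\big((U^{\tau(v)-1},\sigma_v);(U^{\tau(v)-1},\bar B)\big).
\end{aligned} \tag{3}
$$

**Definition 4.** The system is *solvable* if $\mathrm{viol}=\mathrm{bias}=0$ for some $U^T$ and some adapted $\sigma$. For $0<\gamma\le1$, it is *$\gamma$-unsolvable* if $\mathrm{viol}+\mathrm{bias}\ge\gamma$ for every $U^T$ and every adapted $\sigma$.

In a solution, each variable is uniform given the earlier layers. Variables of the same layer may be correlated in any way.

We associate with the system a channel with $K=T+1$ receivers. An input letter is a pair $X=(J,A)$, with $J\in[M]$ and $A\in\mathcal A_J$. The channel draws an independent fair bit $F$ and a variable $V$ uniformly from $S_J$, and sets $B=A_V$. The outputs are

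$$
Y_K=\begin{cases}J,&F=0,\\(V,B),&F=1,\end{cases}
\qquad
Y_t=\begin{cases}(V,B),&F=1\text{ and }\tau(V)\le t,\\ *,&\text{otherwise},\end{cases} \tag{4}
$$

for $0\le t\le T$. Here $Y_0=*$ is a constant, introduced for convenience. Each $Y_{k-1}$ is a function of $Y_k$, so the channel is degraded. Since all variables lie in equally many scopes, a uniform $J$ produces a uniform $V$.

Let $N_t$ be the number of variables in layer $t$. The rate vector of interest is

$$
R_t^*=\frac{N_t}{2N}\log L\quad(1\le t\le T),\qquad R_K^*=\frac12\log\frac{MN}{q}. \tag{5}
$$

**Lemma 1.** *If the system is solvable, then $R^*\in\mathcal C$.*

*Proof of Lemma 1.* Take a solution $(U^T,\sigma)$. Let $J$ be uniform and independent of $U^T$, and let $A=\sigma_{S_J}$. Then $(F,V)$ is uniform and independent of $U^T$, so for $t\le T$,

$$
r_t=\frac1{2N}\sum_{v:\tau(v)\le t}I(U_t;\sigma_v|U^{t-1}).
$$

A term is zero if $\tau(v)<t$ and equals $\log L$ if $\tau(v)=t$, so $r_t=R_t^*$. Furthermore $H(Y_K|U^T)=1+\frac12\log MN$ and $H(Y_K|X)=1+\frac12\log q$, which gives $r_K=R_K^*$. □

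The converse is best expressed through rate sums. For an arbitrary strategy, with an arbitrary input distribution, define

$$
\Delta=\sum_{k=1}^K(R_k^*-r_k),\qquad \Gamma=\sum_{t=1}^T\sum_{s=1}^t(R_s^*-r_s). \tag{6}
$$

**Lemma 2.** *Every strategy has $\Delta\ge0$. Put $\delta=\sqrt\Delta$. Then $(U^T,V)\approx_\delta(U^T,\bar V)$, and there is an assignment $\sigma$ adapted to $U^T$ such that*

$$
\eta:=P(B\ne\sigma_V)\le\Gamma+T\Big(2\Delta+\frac\delta2\log L\Big), \tag{7}
$$

$$
\mathrm{viol}\le q\eta+\delta,\qquad \mathrm{bias}\le\eta+3\delta. \tag{8}
$$

The proof is in Appendix A. A small $\Delta$ forces the auxiliary variables to say almost nothing about $J$, and nothing about layer $t$ before stage $t$. Since they say almost nothing about $J$, receiver $t$ can obtain its rate only by learning the values in layer $t$. A small $\Gamma$ therefore forces these values to be fixed at stage $t$, in the same way for all the constraints.

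**Corollary 1.** *Let $L=2$, $q=6$ and $0<\gamma\le1$, with $\gamma$ rational. Put*

$$
\theta=\frac{\gamma}{28T^2},\qquad \lambda_k=1+\theta(K-k),\qquad g=\frac{\gamma^2}{392T^2},\qquad \epsilon=\frac g{5K}, \tag{9}
$$

*and let $R\ge0$ be rational with $R^*-\epsilon\mathbf1\le R\le R^*$. If the system is solvable, then $C_\lambda\ge\lambda\cdot R^*$ and $(R,\epsilon)$ is a positive instance. If it is $\gamma$-unsolvable, then $C_\lambda\le\lambda\cdot R^*-g$ and $(R,\epsilon)$ is a negative instance.*

*Proof of Corollary 1.* The first claim is Lemma 1. For the second, consider any strategy. By (8), $\gamma\le7\eta+4\delta$, and so (7) gives $\Gamma\ge\gamma/7-2T\delta-2T\Delta$. Hence

$$
\lambda\cdot(R^*-r)=\Delta+\theta\Gamma
\overset{(a)}{\ge}\frac{\theta\gamma}7+\frac{\delta^2}2-2T\theta\delta
\overset{(b)}{\ge}\frac{\theta\gamma}7-2T^2\theta^2=g,
$$

where (a) uses $2T\theta\le1/2$, and (b) minimizes over $\delta$. Since $1\le\lambda_k\le2$, we also have $\lambda\cdot(R-\epsilon\mathbf1)^+\ge\lambda\cdot R^*-4K\epsilon>\lambda\cdot R^*-g$. □

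### 4.2 The system of a game

The game (2) alternates free choices with coin tosses, whereas a solution of a layered system makes every variable a fair bit. One observation reconciles the two. Two bits $a$ and $b$ are both fair exactly when $a$ is a fair bit independent of $a\oplus b$. The distribution of $a\oplus b$ is left completely free, so a pair of fair bits encodes one choice followed by one toss.

Let $\varphi$ be as in Fact 1, with $n\ge3$. The system $\Sigma_\varphi$ has $T=n$ layers. Layer $i$ consists of two binary variables $a_i,b_i$, which we read as

$$
x_i=a_i\oplus b_i,\qquad y_i=a_i.
$$

There is one constraint for each three-element subset of $[n]$. Its scope is the six variables of those three layers, and it allows the assignments that satisfy every clause of $\varphi$ involving only those layers. Thus $N=2n$, $M=\binom n3$ and $q=6$, and every variable lies in $\binom{n-1}2$ scopes. If some $\mathcal A_j$ is empty, then $\omega(\varphi)=0$, and we first replace $\varphi$ by the single clause $(y_1)$, whose value is $1/2$.

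**Lemma 3.** *If $\omega(\varphi)=1$, then $\Sigma_\varphi$ is solvable. For any $\varphi$, every adapted assignment satisfies*

$$
P(\varphi\text{ is true})\le\omega(\varphi)+N\cdot\mathrm{bias}. \tag{10}
$$

The proof is in Appendix B.

*Proof of Theorem 1.* Suppose that $\omega(\varphi)\le1/2$. An assignment that falsifies $\varphi$ violates some constraint, so $P(\varphi\text{ is false})\le M\cdot\mathrm{viol}$. With (10), this gives

$$
M\cdot\mathrm{viol}+N\cdot\mathrm{bias}\ge\tfrac12 .
$$

As $M,N\le n^3$, the system is $\gamma$-unsolvable with $\gamma=1/(2n^3)$. If instead $\omega(\varphi)=1$, it is solvable by Lemma 3.

The channel of $\Sigma_\varphi$ has $K=n+1$ receivers and $m\le64\binom n3\le11K^3$ inputs. The channel, $R$ and $\lambda$ can be written down in polynomial time. In Corollary 1 we have $g=1/(1568n^8)$, so both $\epsilon$ and $g/3$ exceed $10^{-4}K^{-9}$. A negative instance remains negative when $\epsilon$ is decreased, so both hardness claims follow from Fact 1. Membership in PSPACE is part 2 of Theorem 2. □

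## 5 The Two-Receiver Channel

The gap $g$ in (9) does not depend on the numbers of variables and constraints. With a single layer, this yields hardness for large errors.

**Theorem 3.** *For every fixed $K\ge2$ and every fixed rational $c>0$, the membership problem with $\epsilon=c$ is NP-complete. Moreover, for every $0<\alpha<1$, there is no polynomial-time algorithm for $K=2$ and $\epsilon=(\log m)^{1-\alpha}$, unless every problem in NP can be solved in quasi-polynomial time.*

The exponent $1-\alpha$ cannot be replaced by $1$. For $\epsilon=\log m$ it suffices to check that every $R_k\le\log m$.

*Proof of Theorem 3.* Membership in NP is part 2 of Theorem 2. For hardness we may take $K=2$, since receivers with constant outputs and zero rates can be added.

Take a formula as in Fact 2, and replace each variable $x_i$ by $a_i\oplus b_i$. Put all the new variables in one layer, and make each clause a constraint on its six variables. Each variable then lies in five scopes. If $x$ is a satisfying assignment, take $U_1=a$ uniform and $b=a\oplus x$; this solves the system. In the other case of Fact 2, the system is $\gamma_0$-unsolvable. We may assume that $\gamma_0$ is rational. By Corollary 1 with $T=1$, the membership problem is NP-hard for the constant error $\epsilon_0=\gamma_0^2/3920$.

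Now regard $p$ independent uses of this channel as one use of a new channel. The new channel is degraded, and by the operational definition its capacity region is $p\,\mathcal C$. The instance $(pR,p\epsilon_0)$ is thus positive or negative together with $(R,\epsilon_0)$. Taking $p=\lceil c/\epsilon_0\rceil$ proves the first claim.

For the second, let $m_0$ be the original number of inputs and take $p=\lceil(\epsilon_0^{-1}\log m_0)^{1/\alpha}\rceil$. The new channel has quasi-polynomial size and $m=m_0^p$ inputs, and $p\epsilon_0\ge(p\log m_0)^{1-\alpha}=(\log m)^{1-\alpha}$. □

## 6 The Alphabets of the Auxiliary Random Variables

With two receivers, one auxiliary alphabet of size about $m$ suffices. One might hope that small alphabets also suffice in the Markov form with many receivers, since different histories can lead to the same value of $U_t$. The next theorem rules this out, even for approximate evaluation.

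**Theorem 4.** *For all $K\ge2$ and $L\ge2$ there is a $K$-receiver degraded broadcast channel with $m=(K-1)L$ inputs, and a point $R^*\in\mathcal C$, with the following property. Every strategy in Markov form that has $r_k\ge R_k^*-1/(100K^5\log^2L)$ for all $k$ satisfies*

$$
|\mathcal U_t|\ge\frac12\Big(\frac m{K-1}\Big)^t,\qquad 1\le t\le K-1.
$$

For fixed $K$, this matches the order of the bound $(m+K)^t$ in Theorem 2 at every level $t$. For $L=2$, it gives a channel with $2(K-1)$ inputs that needs $|\mathcal U_{K-1}|\ge2^{K-2}$.

*Proof of Theorem 4.* Take $N=M=T=K-1$, $\tau(v)=v$, $S_j=\{j\}$ and $\mathcal A_j=\mathcal B$. Independent uniform values solve this system, so $R^*\in\mathcal C$ by Lemma 1.

Write $\epsilon=1/(100K^5\log^2L)$. The hypothesis gives $\Delta\le K\epsilon$ and $\Gamma\le K^2\epsilon/2$. In Lemma 2 we therefore have

$$
\delta\le\frac1{10K^2\log L}\le\frac1{20K},\qquad \eta\le\frac52K^2\epsilon+\frac1{20K}\le\frac1{16K}.
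$$

Fix $t$. Since $\sigma_1,\dots,\sigma_{v-1}$ are functions of $U^{v-1}$, replacing one coordinate at a time shows that $(\sigma_1,\dots,\sigma_t)$ is within distance $\sum_{v\le t}\beta_v\le T(\eta+3\delta)$ of the uniform law on $\mathcal B^t$.

For $v\le t$, let $\tilde\sigma_v$ be a most likely value of $B$ given $V=v$ and $U_t$. By the Markov condition, it is also a most likely value given $V=v$ and $U^t$. It therefore errs no more often than $\sigma_v$, and $P(V\le t,\ \tilde\sigma_V\ne\sigma_V)\le2\eta$. Replacing $V$ by $\bar V$ gives

$$
\sum_{v\le t}P(\tilde\sigma_v\ne\sigma_v)\le T(2\eta+\delta).
$$

Thus $(\tilde\sigma_1,\dots,\tilde\sigma_t)$, which is a function of $U_t$, is within distance $T(3\eta+4\delta)<1/2$ of the uniform law on $L^t$ points. It must take at least $L^t/2$ values. □

## 7 Source Coding with Degraded Side Information

Consider a memoryless source $X$ described by one message to $K$ decoders. Decoder $k$ has side information $Y_k$ and its own distortion measure $d_k$, and $X\leftrightarrow Y_K\leftrightarrow\cdots\leftrightarrow Y_1$. The least rate that meets the distortion levels $D=(D_1,\dots,D_K)$ is ([14]; see also [16, Theorem 1])

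$$
R_{HB}(D)=\min\sum_{k=1}^KI(X;W_k|W^{k-1},Y_k). \tag{11}
$$

The minimum is over $W^K\leftrightarrow X\leftrightarrow Y^K$ and functions $f_k$ with $\mathbb E\,d_k(X,f_k(W^k,Y_k))\le D_k$.

**Theorem 5.** *Given a rational source with degraded side information and $\{0,1\}$-valued distortion measures, it is PSPACE-hard to distinguish $R_{HB}(0)=\frac12$ from $R_{HB}(0)\ge\frac12+\frac1{256K^2}$.*

Here the law of $X$ is prescribed, so the constraints of the game cannot be placed in its alphabet. They are checked by additional decoders instead. The details are in Appendix D.

**Remark 3.** A rate vector $(R,0,\dots,0)$ belongs to the multistage successive refinement region of [15], [16] exactly when $R\ge R_{HB}(D)$. Membership in that region is therefore PSPACE-hard as well.

## 8 Conclusion

Approximating the capacity region of a degraded broadcast channel is PSPACE-complete in general and NP-complete for any fixed number of receivers greater than one, and it is tractable for a fixed input alphabet. The exponential size of the auxiliary alphabets is unavoidable. Both phenomena arise because nested auxiliary variables can be forced to record the entire history of a game. These are worst-case statements about additive errors, and they do not affect the structured channels whose regions are known in closed form. We have not determined the best multiplicative approximation that can be computed in polynomial time.

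## Appendix A: Proof of Lemma 2

Since $Y_{k-1}$ is a function of $Y_k$,

$$
r_k=H(Y_k|Y_{k-1},U^{k-1})+H(Y_{k-1}|U^{k-1})-H(Y_k|U^k).
$$

The last two terms telescope, and so

$$
\sum_{k=1}^Kr_k=\sum_{k=1}^KH(Y_k|Y_{k-1},U^{k-1})-H(Y_K|X). \tag{12}
$$

Let $Q$ be the law on the alphabet of $Y_K$ with $Q(j)=1/(2M)$ and $Q(v,b)=1/(2NL)$. It induces a joint law of all the outputs, under which $Q(Y_K)=\prod_kQ(Y_k|Y_{k-1})$. For every input distribution,

$$
\mathbb E[-\log Q(Y_K)]-H(Y_K|X)=\frac12\log\frac{MNL}q=\sum_{k=1}^KR_k^*.
$$

Subtracting (12) gives

$$
\Delta=\sum_{k=1}^K\Delta_k,\qquad
\Delta_k=\mathbb E\log\frac{P(Y_k|Y_{k-1},U^{k-1})}{Q(Y_k|Y_{k-1})}. \tag{13}
$$

Each $\Delta_k$ is a conditional divergence, so $\Delta\ge0$.

We next bound the terms of (13). If $F=1$, then $Y_K=Y_T$. If $F=0$, then $Y_T=*$ and $Y_K=J$. As $F$ is independent of $(U^T,X,V)$,

$$
\Delta_K=\tfrac12\big[\log M-H(J|U^T)\big]. \tag{14}
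$$

For $t\le T$, apply the chain rule for divergence, revealing first the variable named by $Y_t$ (or the symbol $*$) and then its value. The first part is nonnegative. The second is nonzero only when the variable is in layer $t$, and then its value is uniform under $Q$. Hence

$$
\Delta_t\ge\frac12\sum_{v:\tau(v)=t}P(V=v)\big[\log L-H(B|V=v,U^{t-1})\big]. \tag{15}
$$

Put $G=U^{\tau(V)-1}$. Summing (15) over $t$ gives $\log L-H(B|V,G)\le2\Delta$, and (14) gives $\log M-H(J|U^T)\le2\Delta$. By Pinsker's inequality,

$$
(U^T,J)\approx_\delta(U^T,\bar J),\qquad (V,G,B)\approx_\delta(V,G,\bar B). \tag{16}
$$

The variable $V$ is generated from $J$ alone, and a uniform $J$ gives a uniform $V$. Therefore

$$
(U^T,V)\approx_\delta(U^T,\bar V),\qquad I(U^T;V)\le I(U^T;J)\le2\Delta. \tag{17}
$$

We turn to the partial sums. For $t\le T$,

$$
\begin{aligned}
\sum_{s=1}^tr_s
&\overset{(a)}{\le}I(U^t;Y_t)\le I(U^t;F,V,Y_t)\\
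&\overset{(b)}{=}I(U^t;V)+\frac12\sum_{v:\tau(v)\le t}P(V=v)\,I(U^t;B|V=v)\\
&\overset{(c)}{\le}2\Delta+\frac12P(\tau(V)\le t)\log L-\frac12\sum_{v:\tau(v)=t}P(V=v)\,H(B|V=v,U^t)\\
&\overset{(d)}{\le}2\Delta+\sum_{s=1}^tR_s^*+\frac\delta2\log L-\frac12\sum_{v:\tau(v)=t}P(V=v)\,H(B|V=v,U^t).
\end{aligned} \tag{18}
$$

Here (a) holds by the chain rule, because $Y_s$ is a function of $Y_t$ for $s\le t$. Step (b) follows from (4). Step (c) uses (17) and $H(B|V=v)\le\log L$, and discards the conditional entropies of the earlier layers. Step (d) uses $V\approx_\delta\bar V$.

Let $\sigma_v$ be a most likely value of $B$ given $V=v$ and $U^{\tau(v)}$, chosen arbitrarily if the condition has probability zero. This assignment is adapted. Every law $p$ satisfies $1-\max_bp(b)\le H(p)/2$ [21], so

$$
\eta\le\frac12\sum_vP(V=v)\,H(B|V=v,U^{\tau(v)}).
$$

Summing (18) over $t$ now gives (7).

It remains to prove (8). Given $(U^T,X)$, the variable $V$ is uniform on $S_J$, so $P(A\ne\sigma_{S_J})\le q\eta$. Since $A\in\mathcal A_J$, it follows that $P(\sigma_{S_J}\notin\mathcal A_J)\le q\eta$. Replacing $J$ by $\bar J$ through (16) gives $\mathrm{viol}\le q\eta+\delta$. Finally, by (16), (17) and the definition of $\eta$,

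$$
(\bar V,U^{\tau(\bar V)-1},\sigma_{\bar V})
\approx_\delta(V,G,\sigma_V)
\approx_\eta(V,G,B)
\approx_\delta(V,G,\bar B)
\approx_\delta(\bar V,U^{\tau(\bar V)-1},\bar B). \tag{19}
$$

The distance between the two ends of (19) is exactly the bias. □

## Appendix B: Proof of Lemma 3

If $\omega(\varphi)=1$, there are functions $x_i=x_i(y^{i-1})$ that make $\varphi$ true for every $y^n$. Let $U_i=y_i$ be independent fair bits, and put $a_i=y_i$ and $b_i=y_i\oplus x_i$. Each of $a_i,b_i$ is uniform given $U^{i-1}$, and all constraints hold. The system is thus solvable.

For (10), let $\omega_i$ be the value of the game after $i$ rounds, as a function of the moves made so far. Then $\omega_0=\omega(\varphi)$, $\omega_n=\varphi$ and $0\le\omega_i\le1$. Take any adapted assignment, and condition on a value of $U^{i-1}$. This fixes the first $i-1$ rounds, which we omit from the notation. Let $p_{xy}$ be the conditional law of $(x_i,y_i)$, and put $e_x=p_{x0}-p_{x1}$. Then

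$$
\begin{aligned}
\mathbb E[\omega_i|U^{i-1}]
&=\sum_x(p_{x0}+p_{x1})\frac{\omega_i(x,0)+\omega_i(x,1)}2+\sum_xe_x\frac{\omega_i(x,0)-\omega_i(x,1)}2\\
&\le\omega_{i-1}+\frac{|e_0|+|e_1|}2\\
&\le\omega_{i-1}+\frac{|e_0+e_1|}2+\frac{|e_0-e_1|}2.
\end{aligned}
$$

The last two terms are the distances of the conditional laws of $a_i$ and of $b_i$ from the uniform law. Taking expectations gives $\mathbb E\omega_i\le\mathbb E\omega_{i-1}+\beta_{a_i}+\beta_{b_i}$. Summing over $i$ proves (10). □

## Appendix C: Proof of Theorem 2

We use the standard continuity bound for entropy. Two laws on $Z$ points at distance at most $\kappa\le1/2$ have entropies within $\kappa\log Z+h(\kappa)$, where $h$ is the binary entropy function.

### C.1 The alphabet sizes

This is the usual application of Carathéodory's theorem. View a strategy as a tree whose nodes at depth $k$ are the values $u^k$. For $k<K$, attach to each child $u^k$ of a node $u^{k-1}$ the following data:

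- the law $P_{X|U^k=u^k}$;
- the entropy $H(Y_k|U^k=u^k)$;
- the numbers $I(U_j;Y_j|U_{k+1},\dots,U_{j-1},U^k=u^k)$ for $k<j\le K$.

These form a vector in an affine space of dimension $m+K-k$. Its average over the children can be reproduced by reweighting at most $m+K$ of them, leaving their subtrees unchanged. This preserves the joint law of $(U^{k-1},X)$ and every rate $r_j$. Applying the step at each node, from the root down, and relabeling the children proves part 1.

### C.2 The nondeterministic algorithm

By part 1, a strategy is a law on $S=m(m+K)^{K-1}$ atoms. It can be rounded to a law whose masses are multiples of $1/D$, at distance at most $S/D$. Each $r_k$ is a signed sum of four entropies on at most $S|\mathcal Y_k|$ points. Since $\log S=\mathrm{poly}(\ell)$, an integer $D$ with $\mathrm{poly}(\ell)$ bits makes every rate change by at most $\epsilon/4$.

For a node $u^k$, let $\nu(u^k)\in\mathbb N^m$ list the integer masses below it, by input letter. Let $\Psi_k(p)$ be the entropy of $Y_k$ under the input law $p$. Put $\Phi_k(\nu)=|\nu|\,\Psi_k(\nu/|\nu|)$, where $|\nu|$ is the sum of the entries and $\Phi_k(0)=0$. Then

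$$
D\,r_k=\sum_{u^{k-1}}\Phi_k(\nu(u^{k-1}))-\sum_{u^k}\Phi_k(\nu(u^k)).
$$

The algorithm guesses the $S$ masses, each at most $D$, in lexicographic order. It stores one partial vector $\nu$ for each depth and one running total for each rate. When a node is completed, the algorithm adds its contributions to the totals and adds its vector to that of its parent. Polynomially many bits of precision keep the final error in each rate below $\epsilon/4$. It accepts if the masses sum to $D$ and each computed rate is at least $R_k-\epsilon/2$.

A positive instance has an accepting guess. An accepting guess has $r_k\ge R_k-3\epsilon/4$ for all $k$, so the instance is not negative. The space is $\mathrm{poly}(\ell)$ and the time is $S\cdot\mathrm{poly}(\ell)$. Savitch's theorem [22] then places the problem in PSPACE.

### C.3 A fixed input alphabet

We work with posterior distributions, as in [23]. The laws $p_k=P_{X|U^k}$, $0\le k<K$, form a martingale, and

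$$
\begin{aligned}
r_k&=\mathbb E\Psi_k(p_{k-1})-\mathbb E\Psi_k(p_k),\qquad k<K,\\
r_K&=\mathbb E\Psi_K(p_{K-1})-\mathbb E\sum_xp_{K-1}(x)H(Y_K|X=x).
\end{aligned} \tag{20}
$$

Conversely, (20) gives a point of $\mathcal C$ for any finitely valued martingale of input laws, even with $p_0$ random. To see this, take $U_1=(p_0,p_1)$ and $U_k=p_k$ for $1<k<K$, draw $X$ from $p_{K-1}$, and use the concavity of $\Psi_1$.

We show that the martingale can be confined to a grid. Let $1/\kappa$ be an integer, $D=Km/\kappa$, and $p_k'=(1-\kappa)p_k+\kappa\mathbf1/m$. Every vector with unit sum has an unbiased random rounding to $D^{-1}\mathbb Z^m$ that preserves the sum and moves each coordinate by at most $1/D$. It is obtained by replacing each partial sum $s$ by $\lfloor Ds+\xi\rfloor/D$, with one $\xi$ uniform on $[0,1)$.

Let $\tilde p_0$ be a rounding of $p_0'$, and let $\tilde p_k$ be a rounding of $\tilde p_{k-1}+p_k'-p_{k-1}'$, with a fresh $\xi$ each time. Then $(\tilde p_k)$ is a martingale. Each coordinate of $\tilde p_k$ is within $K/D=\kappa/m$ of that of $p_k'$, so $\tilde p_k$ is a probability vector, at distance at most $2\kappa$ from $p_k$. By continuity, a value of $1/\kappa$ polynomial in $\ell$ and $1/\epsilon$ changes each rate in (20) by at most $\epsilon/4$.

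The grid has at most $(D+1)^m$ points. Take as unknowns the laws of the consecutive pairs $(\tilde p_{k-1},\tilde p_k)$. The consistency of their marginals and the martingale conditions are linear constraints, and every solution defines a Markov martingale. The rates (20) are linear in these unknowns. Approximate their coefficients so that each rate is in error by at most $\epsilon/4$, and require the resulting rates to be at least $R_k-\epsilon/2$. This linear program is feasible for positive instances and infeasible for negative ones, and it has polynomial size when $m$ is fixed. □

## Appendix D: Proof of Theorem 5

Start from the system $\Sigma_\varphi$, and let $K=n+M+1$. The source is $X=(V,B)$, uniform on $[N]\times\{0,1\}$, and $F$ is an independent fair bit. The decoders are as follows.

- Decoder $t\le n$ has the side information $Y_t$ of (4), and outputs an assignment to layer $t$.
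- Decoder $n+j$, for $j\in[M]$, has side information $Y_n$, and outputs an element of $\mathcal A_j$.
- Decoder $K$ sees $X$ if $F=1$ and $V$ if $F=0$, and reproduces $X$ under Hamming distortion.

For each of the first $K-1$ decoders, the distortion is $1$ if its output assigns to $V$ a value other than $B$, and $0$ otherwise. The side information is degraded, and $H(X|Y_K)=1/2$.

Take any $W^K$ and $f_1,\dots,f_K$ with zero distortions, so that $H(X|W^K,Y_K)=0$. Telescoping as in [16], with $Y_0$ constant,

$$
\begin{aligned}
\sum_kI(X;W_k|W^{k-1},Y_k)
&=H(X)-\sum_kI(X;Y_k|Y_{k-1},W^{k-1})\\
&=H(X|Y_K)+\Delta,
\end{aligned}
$$

where now $\Delta=\sum_kI(W^{k-1};Y_k|Y_{k-1})$. The second equality uses $W^K\leftrightarrow X\leftrightarrow Y^K$. The last term of $\Delta$ is $\frac12I(W^{K-1};V)$, and the terms with $n<k<K$ vanish. Since $B$ is uniform given $V$, the terms with $k\le n$ obey (15) with $U_t=W_t$. Writing $\delta=\sqrt\Delta$ and $G=W^{\tau(V)-1}$, Pinsker's inequality gives

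$$
(W^{K-1},V)\approx_\delta(W^{K-1},\bar V),\qquad (V,G,B)\approx_\delta(V,G,\bar B). \tag{21}
$$

Suppose that $\omega(\varphi)=1$, and take a solution $(U^n,\sigma)$ of $\Sigma_\varphi$. Let $V$ be uniform and independent of $U^n$, and let $B=\sigma_V$. Then $X$ has the required law. Put $W_t=U_t$ for $t\le n$, let each $W_{n+j}$ be constant, and put $W_K=X$. The first $K-1$ decoders output the relevant parts of $\sigma$, and all distortions are zero. Every term of $\Delta$ vanishes, because $(F,V)$ is independent of $U^n$ and each variable is uniform given the earlier $U$'s. Thus $R_{HB}(0)=1/2$.

Suppose now that $\omega(\varphi)\le1/2$. Define $\sigma$ on layer $t$ as $f_t(W^t,*)$, which is adapted to $W^n$, and put $\alpha_j=f_{n+j}(W^{n+j},*)\in\mathcal A_j$. The event $F=0$ is independent of $(W^K,X)$. Zero distortion therefore implies that, almost surely, $B=\sigma_V$, and $B=(\alpha_j)_V$ whenever $V\in S_j$. By (21) and the argument (19), with $\eta=0$, we get $\mathrm{bias}\le3\delta$.

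If $\sigma$ falsifies $\varphi$ for a value $w$ of $W^{K-1}$, then $\sigma$ differs from some $\alpha_j$ at some $v\in S_j$. This forces $P(V=v|W^{K-1}=w)=0$, so the conditional law of $V$ is at distance at least $1/N$ from uniform. By (21), $P(\varphi\text{ is false})\le N\delta$. Combining this with (10),

$$
\tfrac12\le P(\varphi\text{ is false})+N\cdot\mathrm{bias}\le4N\delta.
$$

Hence $\Delta\ge1/(64N^2)=1/(256n^2)\ge1/(256K^2)$, and the theorem follows from Fact 1. □

## References

[1] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[2] P. P. Bergmans, "Random coding theorem for broadcast channels with degraded components," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[3] R. G. Gallager, "Capacity and coding for degraded broadcast channels," *Probl. Peredachi Inf.*, vol. 10, 1974.

[4] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

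[5] S. Arimoto, "An algorithm for computing the capacity of arbitrary discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[6] R. E. Blahut, "Computation of channel capacity and rate-distortion functions," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[7] E. Calvo, D. P. Palomar, J. R. Fonollosa and J. Vidal, "The computation of the capacity region of the discrete degraded BC is a nonconvex DC problem," in *Proc. IEEE ISIT*, 2008.

[8] K. Yasui and T. Matsushima, "Toward computing the capacity region of degraded broadcast channel," in *Proc. IEEE ISIT*, 2010.

[9] Y. Dou, Y. Liu, X. Niu, B. Bai, W. Han and Y. Geng, "Blahut–Arimoto algorithms for inner and outer bounds on capacity regions of broadcast channels," *Entropy*, vol. 26, no. 3, 178, 2024.

[10] F. Leditzky, M. A. Alhejji, J. Levin and G. Smith, "Playing games with multiple access channels," *Nature Communications*, vol. 11, 2020; arXiv:1909.02479.

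[11] R. Bruno and U. Vaccaro, "The information bottleneck and the privacy funnel are NP-hard," arXiv:2610.22272, 2026.

[12] O. Fawzi and P. Fermé, "Broadcast channel coding: algorithmic aspects and non-signaling assistance," arXiv:2310.05515, 2023.

[13] A. Bhattacharyya, A. Mehta and Y. Zhao, "On the undecidability of quantum channel capacities," arXiv:2601.22471, 2026.

[14] C. Heegard and T. Berger, "Rate distortion when side information may be absent," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[15] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[16] C. Tian and S. Diggavi, "On multistage successive refinement for Wyner–Ziv source coding with degraded side informations," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[17] C. Lund, L. Fortnow, H. Karloff and N. Nisan, "Algebraic methods for interactive proof systems," *J. ACM*, vol. 39, 1992.

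[18] A. Shamir, "IP = PSPACE," *J. ACM*, vol. 39, 1992.

[19] A. Condon, J. Feigenbaum, C. Lund and P. Shor, "Random debaters and the hardness of approximating stochastic functions," *SIAM J. Comput.*, vol. 26, 1997.

[20] U. Feige, "A threshold of ln n for approximating set cover," *J. ACM*, vol. 45, 1998.

[21] M. E. Hellman and J. Raviv, "Probability of error, equivocation, and the Chernoff bound," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[22] W. J. Savitch, "Relationships between nondeterministic and deterministic tape complexities," *J. Comput. Syst. Sci.*, vol. 4, 1970.

[23] H. S. Witsenhausen and A. D. Wyner, "A conditional entropy bound for a pair of discrete random variables," *IEEE Trans. Inf. Theory*, vol. 21, 1975.
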